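# On the generation of solitary waves at the free end of a Toda lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a semi-infinite Toda lattice whose first particle is free and is struck with velocity $v$. The free end destroys isospectrality, and the fraction $R$ of the impulse energy that goes into a solitary wave has so far been obtained only by simulation. We first show that, in the supersonic region, every finitely supported initial state resolves exponentially fast into exact solitons. We then show that every impulse $v>0$ generates a soliton, and we bound its parameter explicitly from both sides. As a consequence, for every $v$ the free end converts more energy than either the infinite lattice or the lattice next to a wall. Finally, we show that weak and strong impulses generate exactly one soliton, with $R=\frac83v-\frac{16}{\pi}v^2+O(v^3)$ as $v\to0$ and $1-R\sim(2\log v-1)^2/v^4$ as $v\to\infty$.

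## 1. Introduction

Striking the first particle of a chain is the standard way to launch a solitary wave (SW) [1]. A basic measure of the outcome is the share of the impulse energy that the wave carries away. For the Toda lattice [2], Deng, Biondini, Sen and Kevrekidis [3] computed this share by inverse scattering in two integrable settings: an infinite chain, and a semi-infinite chain next to a wall. For a chain with a free end they relied on simulations, in which the share tends to one much faster. They posed the analysis of that case as an open problem [3, Sec. 4, question (c)], and we take it up here.

With unit masses and the potential $\phi(r)=e^{-r}-1+r$, the chain with a free end obeys
$$
\ddot y_1=1-e^{y_1-y_2},\qquad \ddot y_n=e^{y_{n-1}-y_n}-e^{y_n-y_{n+1}}\quad(n\ge2).\tag{1.1}
$$
It conserves the energy $\mathcal E=\sum_n\big[\frac12\dot y_n^2+\phi(y_{n+1}-y_n)\big]$. The constant force on the first particle makes the rest state an equilibrium, and it is also what breaks isospectrality.

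The solitons of the infinite lattice are $y_n=Y_\kappa(n-c(\kappa)t-x)$, with profile, speed and energy
$$
Y_\kappa(x)=\log\frac{1+e^{-2\kappa x}}{1+e^{-2\kappa(x+1)}},\qquad c(\kappa)=\frac{\sinh\kappa}{\kappa},\qquad E(\kappa)=\sinh2\kappa-2\kappa .
$$
The impulse is the initial condition
$$
y_n(0)=0,\qquad \dot y_n(0)=v\,\delta_{n,1},\qquad v>0.\tag{1.2}
$$
A soliton with parameter $\kappa$ carries the fraction $R=2E(\kappa)/v^2$ of its energy. The results of [3] can be written as $v=2\sinh\kappa$ for the infinite chain and $v=e^\kappa\sqrt{\tanh\kappa}$ for the wall. We call the resulting fractions $R_{\rm inf}$ and $R_{\rm wall}$.

Our first result shows that the question is well posed for (1.1).

**Theorem 1.** *Suppose that only finitely many of the $y_n(0)$, $\dot y_n(0)$ are nonzero. There are $N\in\{0,1,\dots,\infty\}$, parameters $\kappa_1>\kappa_2>\dots>0$ and phases $x_1,x_2,\dots$ ($N$ of each), with $\sum_jE(\kappa_j)\le\mathcal E$, such that the following holds. For every $c>1$ there are $C,\varepsilon>0$ for which*
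$$
\Delta_n(t)=y_n(t)-\sum_{j:\;c(\kappa_j)\ge c}Y_{\kappa_j}\big(n-c(\kappa_j)t-x_j\big)
$$
*satisfies $|\Delta_n|+|\dot\Delta_n|\le Ce^{-\varepsilon n}$ whenever $t\ge0$ and $n\ge ct$.*

For the impulse (1.2) we set $R_{\rm free}=2E(\kappa_1)/v^2\le1$.

**Theorem 2.** *For every $v>0$ we have $N\ge1$, and $\kappa=\kappa_1$ satisfies*
$$
v<e^\kappa\tanh\kappa,\qquad \kappa^2-\kappa v^2\le\operatorname{artanh}^2(ve^{-\kappa}).\tag{1.3}
$$
*In particular, $R_{\rm free}>R_{\rm inf}>R_{\rm wall}$ for every $v>0$.*

**Theorem 3.** *If $v$ is sufficiently small or sufficiently large, then $N=1$. Moreover,*
$$
R_{\rm free}=\frac83v-\frac{16}{\pi}v^2+O(v^3),\qquad v\to0,\tag{1.4}
$$
$$
1-R_{\rm free}=\frac{(2\log v-1)^2}{v^4}+O\Big(\frac{\log^4v}{v^6}\Big),\qquad v\to\infty.\tag{1.5}
$$

The leading orders in the three settings compare as follows.

| | $R$ as $v\to0$ | $1-R$ as $v\to\infty$ |
|---|---|---|
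| wall [3] | $8v^4/3$ | $4v^{-2}\log v$ |
| infinite chain [3] | $v/3$ | $4v^{-2}\log v$ |
| free end | $8v/3$ | $4v^{-4}\log^2v$ |

Several of our tools come from earlier work. Kaup [4] and Deift, Kriecherbauer and Venakides [5] studied the lattice driven by a prescribed boundary motion, and the rank-one perturbation of the Lax equation and the resulting motion of eigenvalues appear in [5]. Finite chains with constant end forces are treated in [6], where the stretching case is solved; the force in (1.1) is compressive. Soliton asymptotics on the whole line are classical [7], and our use of the Marchenko equation follows Tanaka [8]. We also use the Kac–van Moerbeke variables [9], a positive density akin to those of [10], an analogue of Simon's $A$-equation [11], and the Killip–Simon sum rule [12]. To our knowledge, none of Theorems 1–3 was previously known.

In section 2 we follow the spectrum of the Lax matrix in time. In section 3 we prove Theorem 1. In section 4 we treat the velocity impulse and prove Theorems 2 and 3. Section 5 contains some final remarks. The constants $C$ and $\varepsilon$ may change from line to line.

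## 2. The spectral problem with a free end

### 2.1 Lax equation and Weyl function

Conservation of energy bounds $\dot y_n$ and $y_{n+1}-y_n$ uniformly, so the solution is global. By Gronwall's inequality in weighted spaces, $y_n$ and $\dot y_n$ decay faster than any exponential in $n$, locally uniformly in $t$. This justifies the termwise operations below.

Put $a_n=e^{(y_n-y_{n+1})/2}$, $b_n=\dot y_n$, $a_0=1$ and $b=b_1$. Then (1.1) reads
$$
\dot a_n=\tfrac12a_n(b_n-b_{n+1}),\qquad \dot b_n=a_{n-1}^2-a_n^2\qquad(n\ge1).
$$
Let $L$ be the Jacobi matrix on $\ell^2(\mathbb N)$ with diagonal $b_n$ and off-diagonal $a_n$. Let $B$ have the nonzero entries $B_{n+1,n}=-B_{n,n+1}=a_n/2$. Then
$$
\dot L=BL-LB+e_1e_1^T.\tag{2.1}
$$
If $\dot U=BU$ and $U(0)=I$, then $U$ is orthogonal and $U^TLU$ is nondecreasing in $t$. Hence $\inf\operatorname{spec}L$ and all min–max eigenvalues are nondecreasing. The essential spectrum is $[-2,2]$.

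We write $z=\zeta+1/\zeta$ and $k=1/\zeta-\zeta$. Thus $z=2\cosh\kappa$ corresponds to $\zeta=e^{-\kappa}$ and $k=2\sinh\kappa$.

Let $L^{(n)}$ be the restriction of $L$ to the sites $\ge n$, and let $G_n(z)=\langle e_n,(z-L^{(n)})^{-1}e_n\rangle$. The matrix $L^{(n)}$ obeys (2.1) with last term $a_{n-1}^2e_ne_n^T$. Differentiating its resolvent and using $1/G_n=z-b_n-a_n^2G_{n+1}$ gives
$$
\dot G_n=1-(z-b_n)G_n+a_{n-1}^2G_n^2=G_n\big(a_{n-1}^2G_n-a_n^2G_{n+1}\big).\tag{2.2}
$$
The Weyl function $G=G_1=\int(z-x)^{-1}d\mu_t(x)$ and its reflection $H(z)=-G(-z)$ therefore satisfy
$$
\dot G=1-(z-b)G+G^2,\qquad \dot H=-1+(z+b)H-H^2.\tag{2.3}
$$
At rest, $G=H=\zeta$ and the spectral measure is the semicircle law $\mu_{\rm sc}$.

An eigenvalue $\lambda$ outside $[-2,2]$ is simple, and near it $G=w/(z-\lambda)+G_{\rm reg}(z)$ with $w>0$. Comparing poles in (2.3) yields
$$
\dot\lambda=w,\qquad \dot w=w\big(2G_{\rm reg}(\lambda)-\lambda+b\big).\tag{2.4}
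$$
So whenever an eigenvalue crosses a real level $z$, the function $G(z,t)$ tends to $+\infty$ and returns from $-\infty$.

We use the $P_2$ sum rule [12] in the following form. Let $\mu$ be a compactly supported probability measure with essential support $[-2,2]$ and Jacobi parameters $a_n,b_n$. Then
$$
\sum_{n\ge1}\Big(\tfrac12b_n^2+a_n^2-1-2\log a_n\Big)=\int\log\frac{d\mu_{\rm sc}}{d\mu_{\rm ac}}\,d\mu_{\rm sc}+\sum E(\kappa).\tag{2.5}
$$
The last sum runs over the mass points $\pm2\cosh\kappa$ outside $[-2,2]$, and the integral is nonnegative. For $\mu=\mu_t$, the left side is $\mathcal E$.

### 2.2 A decreasing functional

Fix $z=2\cosh\kappa>2$ with $-z<\inf\operatorname{spec}L(0)$. Then $H_n=-G_n(-z)$ is positive for all $n$ and all $t\ge0$. Define
$$
u_{2n-1}=1/H_n,\qquad u_{2n}=a_n^2H_{n+1},\qquad H=e^{\eta-\kappa}.
$$
The rest values are $\bar u_j=e^\kappa$ for odd $j$ and $\bar u_j=e^{-\kappa}$ for even $j$.

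**Lemma 1.** *The functional $W=\sum_{j\ge1}\big[u_j-\bar u_j-\bar u_j\log(u_j/\bar u_j)\big]$ is nonnegative, and*
$$
\dot W=-2(\cosh\eta-1).\tag{2.6}
$$
*Moreover, $\mu_t\to\mu_{\rm sc}$ weakly and $b(t)\to0$ as $t\to\infty$.*

*Proof.* Each term of $W$ is nonnegative. Equation (2.2) and the relation $u_{2n-1}+u_{2n}=z+b_n$ give $\dot u_j=u_j(u_{j-1}-u_{j+1})$ for $j\ge1$. The free end enters through $u_0=H=1/u_1$. Since $\bar u_{j-1}=\bar u_{j+1}$, the sum for $\dot W$ telescopes:
$$
\dot W=(u_1-\bar u_1)(u_0-\bar u_0)=(e^{-\eta}-1)(e^\eta-1).
$$
This is (2.6). Thus $\cosh\eta-1$ is integrable in time. By (2.3) it is also Lipschitz, so $\eta\to0$. This holds for all large $z$, and the supports of the $\mu_t$ are uniformly bounded. Hence $\mu_t\to\mu_{\rm sc}$, and $b=\int x\,d\mu_t\to0$. ∎

It follows that $G\to\zeta$ uniformly on any compact set that eventually keeps a positive distance from $\operatorname{spec}L(t)$.

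### 2.3 Motion of the eigenvalues

Let $\lambda_1(t)\ge\lambda_2(t)\ge\cdots$ be the eigenvalues above $2$, with the list completed by the value $2$. Each increases to a limit. Write the limits that exceed $2$ as $2\cosh\kappa_j$, $j\le N$, and put $k_j=2\sinh\kappa_j$. By (2.5), $\sum_jE(\kappa_j)\le\mathcal E$, so the $\kappa_j$ can accumulate only at $0$.

**Lemma 2.** *The $\kappa_j$ are distinct, and $\inf\operatorname{spec}L(t)\to-2$. For $j\le N$, both the weight $w_j(t)$ and $2\cosh\kappa_j-\lambda_j(t)$ are of the form $e^{-k_jt+o(t)}$.*

*Proof.* Suppose that two eigenvalues have the same limit $\lambda_*>2$. Both cross any level $z$ slightly below $\lambda_*$, at times that tend to infinity as $z\uparrow\lambda_*$. Between two consecutive crossings, $G(z,t)$ runs from $-\infty$ to $+\infty$. But at $G=1$ we have $\dot G=2-z+b$, which is negative at late times. This is a contradiction.

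Suppose next that the lowest eigenvalue tends to $\lambda_*<-2$, and take $z$ slightly below $\lambda_*$. After the crossing, $G(z,t)$ starts from $-\infty$. At $G=-1$ we have $\dot G=2+z-b<0$, so $G$ stays below $-1$. This contradicts $G\to\zeta\in(-1,0)$.

Finally, Cauchy's formula on a small circle about $2\cosh\kappa_j$ gives $G_{\rm reg}(\lambda_j)\to e^{-\kappa_j}$. Then (2.4) gives $\dot w_j/w_j\to-k_j$, and integrating $\dot\lambda_j=w_j$ completes the proof. ∎

## 3. Emission of SWs

In this section we prove Theorem 1.

### 3.1 Marchenko equation

Let $\psi_n(\zeta)$, $n\ge0$, be the Jost solution of $a_{n-1}\psi_{n-1}+b_n\psi_n+a_n\psi_{n+1}=z\psi_n$, normalized by $\psi_n\sim\zeta^n$ as $n\to\infty$. We recall its standard properties [13, Ch. 10]. Because of the rapid decay in $n$, it is entire in $\zeta$, and (with $y_0:=y_1$)
$$
\psi_n=e^{-y_n/2}\zeta^n\sum_{l\ge0}K_{n,l}\zeta^l,\qquad K_{n,0}=1 .
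$$
The zeros of $\psi_0$ in $|\zeta|<1$ are simple and correspond to the eigenvalues. Also $G_n=\psi_n/(a_{n-1}\psi_{n-1})$, and
$$
\psi_0(\zeta)\psi_1(1/\zeta)-\psi_1(\zeta)\psi_0(1/\zeta)=k.\tag{3.1}
$$

Put $S(\zeta)=\psi_0(1/\zeta)/\psi_0(\zeta)$, and let $p_n(z)$ be the solution with $p_0=0$, $p_1=1$. By (3.1),
$$
\psi_n(1/\zeta)-S\psi_n(\zeta)=kp_n/\psi_0(\zeta)=e^{y_n/2}\zeta^{-n}(1+O(\zeta)).
$$
Multiply by $\zeta^{n+l-1}$, $l\ge0$, and integrate over a small circle about $0$. The result is
$$
(I+F_n)K_n=e^{y_n}e_0,\qquad (F_n)_{ll'}=F(2n+l+l'),\qquad F(j)=-\frac1{2\pi i}\oint S\zeta^{j-1}d\zeta .\tag{3.2}
$$
At a zero $\zeta_i$ of $\psi_0$, let $m_i$ be the residue of $S/\zeta$. From (3.1) and $G=\psi_1/\psi_0$ we find
$$
m_i=\frac{k(\zeta_i)^2}{w_i\,\zeta_i^2\,(\partial_\zeta\psi_0(\zeta_i))^2}>0.\tag{3.3}
$$

### 3.2 Evolution of the scattering data

For small $\zeta$ we have $\psi_0=\lim_n\zeta^n\big/\prod_{j=1}^n(a_{j-1}G_j)$. By (2.2) its logarithmic time derivative telescopes, and we obtain
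$$
\dot\psi_0=(\zeta-b/2)\psi_0-\psi_1=(\zeta-G-b/2)\psi_0.\tag{3.4}
$$
The first equality extends to all $\zeta$ by analyticity. Applying it at $\zeta$ and $1/\zeta$ and using (3.1) gives
$$
\dot S=kS-k\,\psi_0^{-2}.\tag{3.5}
$$
By Lemma 1 and (3.4), $\log|\psi_0|=o(t)$ uniformly on any circle in $0<|\zeta|<1$ whose image eventually keeps a positive distance from the spectrum.

Take first a small circle about $e^{-\kappa_i}$. On it, (3.5) shows that $e^{-kt}S$ converges exponentially fast. Taking residues and using Lemma 2, we see that $m_i(t)e^{-k_it}$ converges exponentially fast to a limit $m_i^\infty$. On the other hand, (3.3), Lemma 2 and Cauchy's estimate give $m_i(t)\ge e^{k_it-o(t)}$. Therefore $m_i^\infty>0$.

Now fix $c>1$, and let $\kappa_1,\dots,\kappa_M$ be the parameters with $c(\kappa_j)\ge c$. Choose $\kappa_*>0$ with $c(\kappa_*)<c$ that exceeds all the remaining $\kappa_j$. On $|\zeta|=e^{-\kappa_*}$ we have $\operatorname{Re}k\le2\sinh\kappa_*$, so (3.5) gives $|S|\le e^{2t\sinh\kappa_*+o(t)}$. Moving the contour in (3.2) to this circle, we get for large $t$
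$$
F(j)=\sum_{i\le M}m_i(t)\zeta_i(t)^j+O\big(e^{2t\sinh\kappa_*-j\kappa_*+o(t)}\big).
$$

### 3.3 The supersonic region

For $n\ge ct$ we thus have $F_n=P_n+O(e^{-\varepsilon n})$ in operator norm, where $P_n\ge0$ is the finite-rank Hankel matrix coming from the sum. Since $\|(I+P_n)^{-1}\|\le1$, equation (3.2) and Cramer's rule give
$$
e^{-y_n}=\langle e_0,(I+F_n)^{-1}e_0\rangle=D_{n+1}/D_n+O(e^{-\varepsilon n}),\qquad D_n=\det(I+P_n).
$$
By Cauchy's determinant formula,
$$
D_n=\sum_{\mathcal I\subset\{1,\dots,M\}}\ \prod_{i\in\mathcal I}q_i\prod_{\substack{l<i\\ l,i\in\mathcal I}}\Lambda_{li},\qquad q_i=\frac{m_i\zeta_i^{2n}}{1-\zeta_i^2},\qquad \Lambda_{li}=\Big(\frac{\zeta_l-\zeta_i}{1-\zeta_l\zeta_i}\Big)^2 .
$$
All terms are positive, so $D_{n+1}/D_n\ge\prod_i\zeta_i^2$. Hence $y_n=\log(D_n/D_{n+1})+O(e^{-\varepsilon n})$.

Define $x_i$ by $e^{2\kappa_ix_i}=m_i^\infty(1-e^{-2\kappa_i})^{-1}\prod_{l<i}\Lambda_{li}(\infty)$. We claim that for $n\ge ct$
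$$
D_n=\big(1+O(e^{-\varepsilon n})\big)\prod_{i\le M}\Big(1+e^{-2\kappa_i(n-c(\kappa_i)t-x_i)}\Big).\tag{3.6}
$$
For $n\ge2c(\kappa_1)t$, every $q_i$ is $O(e^{-\varepsilon n})$ and the claim is clear.

For smaller $n$, replacing $\zeta_i$ and $m_i$ by $e^{-\kappa_i}$ and $m_i^\infty e^{k_it}$ changes each term by a factor $1+O(e^{-\varepsilon t})$. If $l<i$, the speeds differ, so either $q_l\ge e^{\varepsilon t}$ or $q_i\le e^{-\varepsilon t}$. A term whose index set contains $i$ but not $l$ is therefore exponentially smaller than another term, both in $D_n$ and in the expanded product. The remaining terms, with $\mathcal I=\emptyset$ or $\mathcal I=\{1,\dots,i\}$, agree. This proves (3.6).

Thus $|\Delta_n|\le Ce^{-\varepsilon n}$ for $n\ge ct$ and large $t$. Since $\ddot\Delta_n$ is bounded, interpolation on $[t-1,t]$ gives the bound on $\dot\Delta_n$. For bounded $t$, both bounds follow from the decay in $n$. Theorem 1 is proved.

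## 4. Response to a velocity impulse

For the data (1.2), $L(0)$ is the rest matrix plus $ve_1e_1^T$. Hence $L(t)\ge-2$, and Lemma 1 applies for every $\kappa>0$. With $z=2\cosh\kappa$,
$$
G(z,0)=\frac1{e^\kappa-v},\qquad H(z,0)=\frac1{e^\kappa+v}.
$$
Initially only $u_1=e^\kappa+v$ differs from its rest value, so
$$
2\int_0^\infty(\cosh\eta-1)\,dt\le W(0)=v-e^\kappa\log(1+ve^{-\kappa})\le\tfrac12v^2e^{-\kappa}.\tag{4.1}
$$

### 4.1 Bounds for an arbitrary impulse

The velocity $b(t)$ is unknown, but it cancels when the two equations (2.3) are combined. Wherever $G>0$, put $\sigma=\frac12\log(G/H)$. Then
$$
\dot\sigma=2\cosh\sigma\,\cosh(\eta+\sigma-\kappa)-2\cosh\kappa,\tag{4.2}
$$
and $\sigma(0)=\operatorname{artanh}(ve^{-\kappa})$ when $v<e^\kappa$.

Suppose that $z$ stays above the spectrum for all $t$. Then $\sigma$ is finite for all $t$, and $\dot\sigma\ge2\cosh\sigma-2\cosh\kappa$. If $\sigma$ ever exceeded $\kappa$, it would blow up in finite time. Hence $\sigma\le\kappa$. Equality at $t=0$ is impossible, because $\eta(0)\ne0$ would give $\dot\sigma(0)>0$. Therefore $v<e^\kappa\tanh\kappa$.

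If $N=0$, this would hold for every $\kappa>0$, which is false as $\kappa\to0$. So $N\ge1$, and the choice $\kappa=\kappa_1$ gives the first inequality in (1.3). The ordering of the three fractions follows because $E$ is increasing and the increasing functions below satisfy
$$
e^\kappa\tanh\kappa<2\sinh\kappa<e^\kappa\sqrt{\tanh\kappa}.
$$

For the second inequality, we use the addition formulas to rewrite (4.2) as
$$
\dot\sigma\sinh\sigma=\sinh(\kappa+\sigma)(\cosh\eta-1)-\sinh(\kappa-\sigma)\big(\cosh(\eta+2\sigma)-1\big).
$$
For $0\le\sigma\le\kappa$, the last term is nonpositive. In the same range, concavity of $1-e^{-2x}$ gives $\sinh\sigma/\sinh(\kappa+\sigma)\ge e^{-\kappa}\sigma/(2\kappa)$. So if $\sigma$ passes from $\sigma_0\in[0,\kappa)$ to $\kappa$, then
$$
e^{-\kappa}\,\frac{\kappa^2-\sigma_0^2}{4\kappa}\le\int_{\sigma_0}^\kappa\frac{\sinh\sigma\,d\sigma}{\sinh(\kappa+\sigma)}\le\int_0^\infty(\cosh\eta-1)\,dt\le\tfrac14v^2e^{-\kappa}.
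$$
Fix $t$ and take $\kappa<\kappa_1$ with $z>\lambda_1(t)$. The top eigenvalue crosses $z$ at a later time, where $\sigma\to+\infty$, so this estimate applies. Letting $\kappa\uparrow\kappa_1$ gives, for $\kappa=\kappa_1$,
$$
0\le\kappa^2-\max(\sigma(t),0)^2\le\kappa v^2\qquad(t\ge0).\tag{4.3}
$$
The case $t=0$ completes the proof of Theorem 2.

### 4.2 Decay at the boundary

Let $e^{h(t)}=\lim_{z\downarrow2}H(z,t)$. The limit is positive by monotonicity in $z$, and finite because $\dot H\le(z+b)H$. It solves (2.3) with $z=2$, which means that
$$
b=\dot h+2\cosh h-2.\tag{4.4}
$$
Set
$$
\omega=e^{-h}-1,\qquad X=e^{-h}H,\qquad Q=\frac{X-\zeta}{1-\zeta X},\qquad \Phi=\frac{\zeta}{1+\zeta}.
$$
Then $\dot X=zX-1-X^2+\omega(X-1)\big(1+X/(1+\omega)\big)$, and hence
$$
\dot Q=kQ-\omega+\omega Q^2+\frac{\omega^2}{1+\omega}(1-Q)\big(\Phi+(1-\Phi)Q\big).\tag{4.5}
$$

We regard $k$ as a Laplace variable. With $J_1$ the Bessel function, $\zeta$ is the transform of $J_1(2s)/s$, and $\Phi=(1-\zeta)/k$ is the transform of
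$$
f(s)=\int_s^\infty J_1(2x)\,\frac{dx}{x}.
$$
Both functions are $O(s^{-3/2})$. We use the norm $\|g\|=\sup_{s\ge0}(1+s)^{3/2}|g(s)|$, which obeys $\|g_1*g_2\|\le C\|g_1\|\|g_2\|$. A transform is assigned the norm of its inverse transform.

The function $Q$ is analytic near $k=\infty$ and vanishes there. It is therefore the transform of a function $A(t,s)$ that is entire in $s$. Letting $k\to\infty$ in (4.5) gives $A(t,0)=\omega(t)$. Thus $A_t-A_s=\mathcal N$, where $\mathcal N$ is the inverse transform of the last two terms of (4.5).

**Lemma 3.** *There is $\delta_0>0$ such that, if $\|A(T,\cdot)\|\le\delta\le\delta_0$, then:*

*(i) $|\omega(T+t)-A(T,t)|\le C\delta^2(1+t)^{-3/2}$ for all $t\ge0$;*

*(ii) if $z>2$ and $G(z,T+t)<\exp\big(h(T+t)-\delta^{3/2}/(1+t)\big)$ for some $t\ge0$, then no eigenvalue crosses $z$ at a later time.*

*Proof.* Shift time so that $T=0$. Let $\mathcal M(x)$ be the maximum of $(1+t+s)^{3/2}|A(t,s)|$ over the triangle $t,s\ge0$, $t+s\le x$. The convolutions in $\mathcal N$ involve only points of this triangle. So while $\mathcal M\le\frac12$,
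$$
|\mathcal N(t,s)|\le C\mathcal M^2(1+t)^{-3/2}(1+s)^{-3/2}.
$$
Integrating along the lines $t+s=\text{const}$ gives
$$
|A(t,s)-A(0,t+s)|\le C\mathcal M^2(1+t+s)^{-3/2}.
$$
Thus $\mathcal M\le\delta+C\mathcal M^2$. Since $\mathcal M$ is continuous and $\mathcal M(0)\le\delta$, we get $\mathcal M\le2\delta$ for all $x$. Setting $s=0$ proves (i).

In particular, $|h|\le C\delta(1+t)^{-3/2}$. Put $\chi=\log G-h$. At a time when $\chi=-\delta^{3/2}/(1+t)$, equations (2.3) and (4.4) give
$$
\dot\chi=2\cosh(\chi+h)-z+2\cosh h-2\le4(\chi^2+h^2)<\frac{\delta^{3/2}}{(1+t)^2}.
$$
So the inequality in (ii) persists, and $G$ cannot reach $+\infty$. ∎

### 4.3 Weak impulses

At $t=0$ we have $Q=v\Phi/(1+v\Phi)$, so $\|A(0,\cdot)-vf\|=O(v^2)$. For small $v$, Lemma 3 therefore applies with $T=0$ and $\delta=Cv$.

Initially there is no eigenvalue above $2$. Just after the first crossing of any level $z>2$, the function $G$ is negative, so part (ii) excludes a second crossing. Hence $N=1$. Part (i) gives
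$$
h(t)=-vf(t)+O\big(v^2(1+t)^{-3/2}\big).
$$

Now take $\kappa=\kappa_1$. By (1.3), $\kappa=v+O(v^2)$, so $k\sim2v$. Lemma 1 and (4.1) give $|\eta|\le Cv$ and $\int\eta^2dt\le Cv^2$. By (2.3) and (4.4),
$$
\frac{d}{dt}(\eta-h)=k(\eta-h)+kh+O(\eta^2+h^2).
$$
As $\eta-h$ is bounded, we may integrate from $t=\infty$. This gives $\eta-h=O(v^2)$, and hence $\eta=-vf+O(v^2)$ uniformly in $t$.

By (4.3), the difference $d=\kappa-\sigma$ satisfies $0\le d\le v^2$ for all $t$. Expanding (4.2), we find
$$
-\dot d=-kd+v^2f^2+O(v^3|f|+v^4).
$$
Integrate against $e^{-kt}$. Since $\int|f|\,dt$ and $\int tf^2dt$ are finite, and the integral of $f^2$ is computed in the appendix,
$$
d(0)=v^2\int_0^\infty f^2dt+O(v^3)=\Big(1-\frac2\pi\Big)v^2+O(v^3).
$$
Also $\sigma(0)=v-v^2+O(v^3)$. Therefore
$$
\kappa_1=v-\frac2\pi v^2+O(v^3).
$$
Since $E(\kappa)=\frac43\kappa^3+O(\kappa^5)$, this proves (1.4).

### 4.4 Strong impulses

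Let $v$ be large and put $\ell=(\log v)/v$. The top eigenvalue $\lambda=2\cosh\kappa(t)$ now exists from the start, with $\lambda(0)=v+1/v$ and $w(0)=1-v^{-2}$. We separate it from the rest of the spectrum by writing
$$
\mu_t=w\,\delta_\lambda+(1-w)\nu_t .
$$
Let $\tilde G$, $\tilde a_n$, $\tilde b_n$ be the Weyl function and Jacobi parameters of $\nu_t$, and put $\beta=\tilde b_1$. Let $\tilde{\mathcal E}$ be the left side of (2.5) for $\nu_t$. Subtracting the sum rules for $\mu_t$ and $\nu_t$ gives
$$
\tilde{\mathcal E}=\tfrac12v^2-E(\kappa(t))+\log(1-w).\tag{4.6}
$$
Hence $1-R_{\rm free}=2\tilde{\mathcal E}(\infty)/v^2$.

We have $b=w\lambda+(1-w)\beta$. At $t=0$ this gives $\beta=1/v$, while (4.6) gives $\tilde{\mathcal E}=1/(2v^2)=\beta^2/2$. All other parameters of $\nu_0$ therefore take their rest values, and $\tilde G=\zeta/(1-\zeta/v)$ initially.

Put $k=2\sinh\kappa(t)$, which equals $dE/d\lambda$, and $\theta=\beta+2\big(\tilde G(\lambda)-e^{-\kappa(t)}\big)$. From (2.4) and (4.6),
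$$
\dot w=w(1-w)(\theta-k),\qquad \dot{\tilde{\mathcal E}}=-w\theta.\tag{4.7}
$$
Substituting $G=w/(z-\lambda)+(1-w)\tilde G$ in (2.3) gives
$$
\dot{\tilde G}=1-(z-\beta)\tilde G+(1-w)\tilde G^2+2w\Big[\tilde G(\lambda)\tilde G+\frac{\tilde G-\tilde G(\lambda)}{z-\lambda}\Big].\tag{4.8}
$$
The coefficient of $z^{-2}$ at infinity is
$$
\dot\beta=1-\tilde a_1^2+w\big[1-2(\lambda-\beta)\tilde G(\lambda)\big].\tag{4.9}
$$

**A priori bounds.** We have $E(\kappa(0))=\frac12v^2-2\log v-\frac1{2v^2}$, $E(\kappa_1)\le\frac12v^2$ and $k\ge v-1/v$. Hence $\int_0^\infty w\,dt=\lambda(\infty)-\lambda(0)=O(\ell)$.

Since $a^2-1-2\log a\ge(a-1)^2$, the Jacobi matrix of $\nu_t$ lies within $4\tilde{\mathcal E}^{1/2}$ of the rest matrix in norm. While $\tilde{\mathcal E}\le1$, the resolvent identity gives $\theta=\beta+O(\tilde{\mathcal E}^{1/2}/v^2)$. By (4.7), the derivative of $(\tilde{\mathcal E}+\ell^2)^{1/2}$ is then at most $Cw$. It follows that for all $t$
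$$
\tilde{\mathcal E}=O(\ell^2),\qquad \beta=O(\ell),\qquad \theta=\beta+O(\ell/v^2).
$$
Comparing (4.6) at $t=0$ and $t=\infty$, with $k=v+O(\ell)$, now gives
$$
\int_0^\infty w\,dt=2\ell+O(\ell^3).
$$
The first equation of (4.7) implies $w\le v^2e^{-vt/2}$. At $T=12\ell$ we thus have $w(T)\le v^{-4}$ and $\int_T^\infty w\,dt\le2v^{-5}$.

**The energy loss.** The continued fraction for $\tilde G$ gives $(\lambda-\beta)\tilde G(\lambda)=1+O(v^{-2})$. So (4.9) becomes
$$
\dot\beta=1-\tilde a_1^2-w+O(w/v^2).
$$
The quantity $V=\tilde{\mathcal E}-\beta^2/2$ satisfies $V(0)=0$, $V\ge(\tilde a_1-1)^2$ and
$$
\dot V=\beta(\tilde a_1^2-1)+O(w\ell/v^2).
$$
Its maximum $V_*$ on $[0,T]$ therefore obeys $V_*\le C\ell^2V_*^{1/2}+C\ell^4$, so $V_*=O(\ell^4)$. Integrating the equation for $\beta$, and then using (4.7) on $[T,\infty)$, we obtain
$$
\beta(T)=\frac{1-2\log v}{v}+O(\ell^3),\qquad \tilde{\mathcal E}(\infty)=\tfrac12\beta(T)^2+O(\ell^4).\tag{4.10}
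$$
This proves (1.5).

**Absence of a second soliton.** Fix $\rho>2$, independent of $v$, with $\|\zeta^j\|\le(\rho/2)^j$ for all $j\ge1$. On the annulus $\frac12\le|\zeta|\le\rho$, regard (4.8) as an ordinary differential equation that depends analytically on $\zeta$. As long as its solution is bounded, it reads
$$
\frac{d}{dt}(\tilde G-\zeta)=-w\zeta^2+O\big(|\tilde G-\zeta|+\ell\big).
$$
Since $T=O(\ell)$, the solution exists on $[0,T]$ and stays within $O(\ell)$ of $\zeta$. The Weyl function $\tilde G$ is analytic near $|\zeta|\le\frac12$, so this solution continues it analytically to the disk $|\zeta|\le\rho$. Integrating once more and using the maximum principle,
$$
\tilde G=\zeta+\beta(T)\zeta^2+O(\ell^2)\qquad(t=T,\ |\zeta|\le\rho).\tag{4.11}
$$
In particular $\tilde G$ has no poles, so $\lambda_2(T)=2$.

At time $T$ we have $H=(1-w)\tilde H+w/(z+\lambda)$, where $\tilde H(\zeta)=-\tilde G(-\zeta)$ as a function of $\zeta$. Put $Z=(X-\zeta)/(1-\zeta)$. Then
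$$
e^hZ=(1-w)\frac{\tilde H(\zeta)-\zeta\tilde H(1)}{1-\zeta}+\frac{w\,(1+\lambda+\zeta)}{(2+\lambda)(z+\lambda)} .
$$
The first term is analytic and $O(\ell)$ on the disk and vanishes at $0$. By the choice of $\rho$, its norm is $O(\ell)$.

In the second term, write $z+\lambda=k+\lambda+2\zeta$, with $k$ again the Laplace variable. We have $\|1/(k+\lambda)\|=O(1)$ and $\|\zeta/(k+\lambda)\|=O(1/\lambda)$, so a Neumann series shows that this term has norm $O(w)$. Since $Q=(1-\Phi)Z/(1-\Phi Z)$, Lemma 3 applies at time $T$ with $\delta=C\ell$.

For all $z$ slightly above $2$, equations (4.10) and (4.11) give
$$
\log G(z,T)-h(T)=2\beta(T)+O(\ell^2)<-\ell<-\delta^{3/2}.
$$
By part (ii) of Lemma 3, $\lambda_2$ never crosses any of these levels. Hence $N=1$, and the proof of Theorem 3 is complete.

## 5. Summary and discussion

Although the free end destroys isospectrality, it moves the eigenvalues in one direction only, and their limits are the emitted solitons. Comparing the Weyl function at $z$ and $-z$ eliminates the unknown boundary velocity and gives bounds valid for every impulse.

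A weak impulse produces a soliton whose parameter is twice that of the infinite chain, and whose energy is therefore eight times as large. For a strong impulse, (4.10) identifies the loss with the recoil of the first particle, at velocity approximately $-(2\log v-1)/v$. This accounts for the fast approach to full conversion observed in [3].

Some questions are not settled here.

(a) For intermediate $v$ we have the bounds (1.3) and the exponentially convergent characterization $2\cosh\kappa_1=\lim\lambda_1(t)$, but no closed formula. We have also not proved that $N=1$ in that range.

(b) Theorem 1 does not describe the radiation in the region $n\le t$.

(c) Our arguments depend on the Lax matrix of the bulk lattice, and they do not apply to the Hertz chain.

## Appendix: The integral of $f^2$

By Plancherel's theorem, $\int_0^\infty f^2dt=\frac1\pi\int_0^\infty|\Phi|^2\,d\xi$, with $\Phi$ evaluated at $k=i\xi$. For $\xi=2\sin\vartheta\le2$ we have $\zeta=e^{-i\vartheta}$. For $\xi=x+1/x\ge2$ with $0<x\le1$ we have $\zeta=-ix$. The two ranges contribute
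$$
\int_0^{\pi/2}\frac{\cos\vartheta}{1+\cos\vartheta}\,d\vartheta=\frac\pi2-1,\qquad \int_0^1\frac{1-x^2}{1+x^2}\,dx=\frac\pi2-1 .
$$
Hence $\int_0^\infty f^2dt=1-2/\pi$.
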